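\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TC}{\mathsf{TC}}

\title[Gluing spherical fibrations over spheres]{A gluing argument for the parametrized topological complexity of spherical fibrations over spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  Minowa showed that a nonzero crude Hopf invariant gives rise to fibrations over spheres whose fiber is an odd sphere and whose parametrized topological complexity is two. We give a short and elementary proof of this theorem by gluing two fibrations along a fiber. The proof also removes the upper restriction on the dimension of the base.
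\end{abstract}

\maketitle

\section{Introduction}

Topological complexity, due to Farber \cite{F}, counts the continuous rules needed to plan motions in a space. Cohen, Farber and Weinberger \cite{CFW} extended it to an invariant $\TC[X\to B]$ of a fibration, the \emph{parametrized topological complexity}, by requiring each motion to stay in one fiber. For sphere bundles of vector bundles, Farber and Weinberger \cite{FW} estimated it by characteristic classes and frame bundles, and Crabb \cite{C} by the stable cohomotopy Euler class.

Minowa \cite{M} studied arbitrary homotopy fibrations
\[
  S^{2n+1}\to X\to S^{m+1},
\]
proved that $\TC[X\to S^{m+1}]$ is $1$ or $2$, and found a sufficient condition for the value $2$ to occur. The purpose of this paper is to give a simpler proof of that result. We need three pieces of notation. Let $\chi(X)\in\pi_m(S^{2n+1})$ be the attaching map of the middle cell of $X\simeq S^{2n+1}\cup e^{m+1}\cup e^{m+2n+2}$. Let $\eta\colon S^{2n+1}\to S^{2n}$ be the Hopf map or its iterated suspension. Let $\overline{H}_\nabla$ be the crude Hopf invariant of Berstein and Hilton \cite{BH}, recalled in Section \ref{Hopf}.

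\begin{theorem}
  \label{main}
  Let $n\ge1$ and $m\ge 2n+1$, and let $\alpha\in\pi_{m+2n+1}(S^{2n+1})$ and $\beta\in\pi_m(S^{2n+1})$ satisfy
  \[
    \overline{H}_\nabla(\alpha)\ne0,\qquad\Sigma^{2n+1}(\eta\circ\beta)=0,\qquad[\beta,1_{S^{2n+1}}]=0.
  \]
  Then some homotopy fibration $S^{2n+1}\to X\to S^{m+1}$ satisfies $\chi(X)=\beta$ and
  \[
    \TC[X\to S^{m+1}]=2.
  \]
\end{theorem}

This contains \cite[Theorem 1.2]{M}, which assumes in addition that $m\le4n-1$ and $\Sigma(\eta\circ\beta)=0$.

As in \cite{M}, we compare two fibrations whose clutching maps differ by $\alpha$, and we bound $\TC$ from below by the reduced diagonal, following Garc\'{i}a-Calcines and Vandembroucq \cite{GV}. Minowa treats the two fibrations one at a time, and is thus led to Hopf invariants of maps into a two-cell complex. This requires desuspending that complex, classifying its comultiplications, comparing the resulting Hopf invariants by a distributivity formula, and computing a component of an attaching map by Hopf constructions \cite[Sections 3 and 4]{M}.

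None of these steps is needed if the two fibrations are glued along a fiber. The gluing produces a single complex in which $\alpha$ itself is null-homotopic. If both fibrations had $\TC\le1$, the condition on $\eta\circ\beta$ would allow us to glue two null-homotopies into a null-homotopy of the reduced diagonal. We would then get $\overline{H}_\nabla(\alpha)=0$ almost by definition.

Section \ref{PTC} proves the upper and lower bounds for $\TC$ that we use. Section \ref{complex} carries out the gluing, and Section \ref{Hopf} deduces Theorem \ref{main}. Section \ref{problem} records a remaining question. The proof uses only textbook homotopy theory, and no result of \cite{M} is assumed.

\section{Parametrized topological complexity}\label{PTC}

For a fibration $X\to B$, let $\Delta\colon X\to X\times_BX$ be the diagonal. Call a subset of $X\times_BX$ \emph{sectional} if its inclusion is homotopic to a map into $\Delta(X)$. Then $\TC[X\to B]$ is the least $k$ such that $k+1$ sectional open sets cover $X\times_BX$. For a homotopy fibration, one first replaces the projection by a fibration.

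Throughout the paper we put
\[
  q=2n+1\ge3,\qquad p=m+q\ge 2q,\qquad S=S^q,\qquad D=D^{m+1}.
\]
A \emph{clutching map} is a based map $\mu\colon S^m\times S\to S$ of degree one on each $u\times S$. It defines a space $X_\mu=S\cup_\mu(D\times S)$ over $D/S^m=S^{m+1}$, with fiberwise square
\[
  P_\mu=(S\times S)\cup(D\times S\times S),\qquad(u,x,y)\sim(\mu(u,x),\mu(u,y))\quad(u\in S^m).
\]
Both spaces are products over the interior of $D$. Away from the center of $D$, both deform radially onto the fiber over the basepoint, by maps that are homotopy equivalences on fibers. Hence both are quasifibrations by the Dold--Thom criterion \cite[Lemma 4K.3]{H}. So $S\to X_\mu\to S^{m+1}$ is a homotopy fibration with $\chi(X_\mu)=\mu\vert_{S^m\times*}$, and $P_\mu$ is a model of the homotopy fiber product. We may therefore compute $\TC[X_\mu\to S^{m+1}]$ from the pair $(P_\mu,\Delta(X_\mu))$.

Stereographic projection of $y$ from $x$ identifies
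\begin{equation}
  \label{tangent}
  F=\{(x,y)\in S\times S\mid x\ne y\}
\end{equation}
with the tangent bundle $TS$, and $S\times S$ is obtained by attaching the disk bundle of $TS$ to $\Delta(S)$. The two cells of $S$ thus give $S\times S=\Delta(S)\cup e^q\cup e^{2q}$, where the closure of $e^q$ is $*\times S$. Taking products with $D$, we get a relative CW structure
\begin{equation}
  \label{cells}
  P_\mu=\Delta(X_\mu)\cup e^q\cup e^{2q}\cup e^{p+1}\cup e^{p+q+1}.
\end{equation}

The following upper bound is from \cite[Proposition 2.7]{M}. We give a version of that argument with open sets.

\begin{proposition}
  \label{upper}
  $\TC[X_\mu\to S^{m+1}]\le2$.
\end{proposition}

\begin{proof}
  The space $F$ deforms onto $\{(x,-x)\}$, and the antipodal map is homotopic to the identity since $q$ is odd. So $F$ deforms into $\Delta(S)$ within $S\times S$. Let $r\colon P_\mu-(0\times S\times S)\to S\times S$ be the radial deformation retraction. Then $r^{-1}(F)$ and $\mathrm{Int}(D)\times F$ are sectional open sets which cover the complement of $\Delta(X_\mu)$. By \eqref{cells}, $\Delta(X_\mu)$ has a sectional open neighborhood, which serves as the third set.
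\end{proof}

For a based space $W$, let $\overline{\Delta}\colon W\to W\wedge W$ be the reduced diagonal $w\mapsto w\wedge w$. Our lower bound is the standard one underlying weak sectional category \cite{GV}.

\begin{lemma}
  \label{lower}
  Let $f\colon P_\mu\to W$ send $\Delta(X_\mu)$ to the basepoint. If $\TC[X_\mu\to S^{m+1}]\le1$, then $\overline{\Delta}\circ f$ is null-homotopic.
\end{lemma}

\begin{proof}
  Cover $P_\mu$ by sectional open sets $U_1,U_2$, and let $h_k\colon U_k\times[0,1]\to W$ be a homotopy from $f\vert_{U_k}$ to the basepoint. Choose functions $t_k\colon P_\mu\to[0,1]$ supported in $U_k$ with $\max(t_1,t_2)=1$. Put $f_k(z)=h_k(z,t_k(z))$ on $U_k$ and $f_k=f$ elsewhere. Then $f_1\simeq f\simeq f_2$, and $z\mapsto f_1(z)\wedge f_2(z)$ is constant.
\end{proof}

\section{The complex $W$}\label{complex}

Let $\alpha$ and $\beta$ be as in Theorem \ref{main}. Since $[\beta,1_S]=0$, there is a clutching map $\mu_1$ whose restriction to $S^m\times*$ represents $\beta$. After a homotopy, we may assume that $\mu_1$ is constant on a neighborhood $N\times N'$ of the basepoint. We write $\beta(u)=\mu_1(u,*)$, so that $\beta(N)=*$. Choose a small $p$-disk
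\[
  E\subset(N-*)\times(N'-*).
\]
Let $\mu_2$ agree with $\mu_1$ outside $E$, and let $\mu_2\colon(E,\partial E)\to(S,*)$ represent $\alpha$. For $k=1,2$, we put $X_k=X_{\mu_k}$ and $P_k=P_{\mu_k}$. Then $\chi(X_1)=\chi(X_2)=\beta$.

We glue $P_1$ and $P_2$ along $S\times S$ and collapse $\Delta(X_1)\cup\Delta(X_2)$ to a point. This defines a space $W$ and a quotient map
\[
  f\colon P_1\cup_{S\times S}P_2\to W.
\]
By \eqref{cells}, $W$ is a CW complex obtained from
\[
  V=(S\times S)/\Delta(S)=S\cup e^{2q}
\]
by attaching two $(p+1)$-cells and two $(p+q+1)$-cells. Its bottom cell is $i\colon S\to W$, $i(y)=f(*,y)$. Its $(p+1)$-skeleton is $Z=f(Q_1\cup Q_2)$, where
\[
  Q_k=(S\times S)\cup(D\times*\times S)\subset P_k.
\]
Here $D\times*\times S=D\times S$ is attached to $S\times S$ by the map
\[
  \varphi_k\colon S^m\times S\to S\times S,\qquad\varphi_k(u,y)=(\beta(u),\mu_k(u,y)).
\]

\begin{lemma}
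  \label{dies}
  The map $i\circ\alpha$ is null-homotopic in $Z$.
\end{lemma}

\begin{proof}
  The maps $\varphi_1$ and $\varphi_2$ agree outside $E$, while on $E$ we have $\varphi_1=(*,*)$ and $\varphi_2=(*,\alpha)$. So the attaching maps of the two $(p+1)$-cells of $Z$ differ by $\pm i\circ\alpha$ in $\pi_p(V)$ (cf.\ \cite[Proposition 3.11]{M}). Both attaching maps are null-homotopic in $Z$.
\end{proof}

\begin{lemma}
  \label{injective}
  The map $(i\wedge i)_*\colon\pi_{p+1}(S\wedge S)\to\pi_{p+1}(W\wedge W)$ is injective.
\end{lemma}

\begin{proof}
  The cells of $W\wedge W$ outside $S\wedge S$ have dimension at least $3q$. This proves the lemma when $m\le4n-1$, because then $p+3\le3q$.

  For general $m$, the cells outside $V\wedge V$ have dimension at least $p+q+1>p+2$, so it suffices to retract $V\wedge V$ onto $S\wedge S$. By \eqref{tangent}, $V\wedge V$ is the Thom space of $T_1\oplus T_2$, where $T_1,T_2$ are the two pullbacks of $TS$ to $S\times S$, and $S\wedge S$ is a compactified fiber. This bundle is trivial by a familiar argument \cite{St}. Indeed, $T_1\cong\zeta\oplus\R$ for some $\zeta$ since $q$ is odd, and each $T_k\oplus\R$ is trivial, so
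  \[
    T_1\oplus T_2\cong\zeta\oplus\R^{q+1}\cong T_1\oplus\R^q\cong\R^{2q}.
  \]
  Projection onto the fiber gives the retraction.
\end{proof}

The next lemma is the only place where the hypothesis on $\eta\circ\beta$ is used.

\begin{lemma}
  \label{extension}
  Every map $d\colon S\times S\to\Omega(W\wedge W)$ extends over $Q_1$.
\end{lemma}

\begin{proof}
  Since $3q\ge2q+3$, the $(2q+2)$-skeleton of $W\wedge W$ is $S^{2q}$. Thus $\Omega(W\wedge W)$ is $(2q-2)$-connected, and every element of $\pi_{2q}(\Omega(W\wedge W))\cong\pi_{2q+1}(S^{2q})$ factors through the suspended Hopf map $\eta\wedge1\colon S\wedge S\to S^{q-1}\wedge S$. As $q\le2q-2$, the map $d$ is null-homotopic on $S\vee S$, so it factors through $S\wedge S$ up to homotopy. Hence $d$ is homotopic to $(x,y)\mapsto\xi(\eta(x)\wedge y)$ for some map $\xi$. Then $d\circ\varphi_1$ is homotopic to the composite
  \[
    S^m\times S\xrightarrow{(u,y)\mapsto u\wedge\mu_1(u,y)}S^m\wedge S\xrightarrow{(\eta\circ\beta)\wedge1}S^{q-1}\wedge S\xrightarrow{\xi}\Omega(W\wedge W).
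  \]
  The middle map is $\Sigma^q(\eta\circ\beta)=0$. So $d\circ\varphi_1$ is null-homotopic, and it extends over $D\times S$.
\end{proof}

\begin{proposition}
  \label{gluing}
  If $\TC[X_k\to S^{m+1}]\le1$ for both $k=1$ and $k=2$, then $\overline{\Delta}\vert_Z\colon Z\to W\wedge W$ is null-homotopic.
\end{proposition}

\begin{proof}
  By Lemma \ref{lower}, there are paths $h_k(z)$ from the basepoint to $\overline{\Delta}(f(z))$, depending continuously on $z\in Q_k$. On $Q_1\cap Q_2=S\times S$, they form loops $d(z)=h_2(z)\cdot h_1(z)^{-1}$. Extend $d$ over $Q_1$ by Lemma \ref{extension}. Then $d\cdot h_1$ is another null-homotopy of $\overline{\Delta}\circ f$ on $Q_1$, and over $S\times S$ it is homotopic to $h_2$ relative to the endpoints. By the homotopy extension property, we can deform it to a null-homotopy which equals $h_2$ over $S\times S$. Thus $\overline{\Delta}\circ f$ is null-homotopic on $Q=Q_1\cup Q_2$.

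  Now $Z=Q/K$, where $K=Q\cap(\Delta(X_1)\cup\Delta(X_2))$, and $K\to Q$ is a cofibration by \eqref{cells}. Since $W\wedge W$ is simply-connected, free and based homotopy classes agree, and we have the exact sequence
  \[
    [\Sigma Q,W\wedge W]\to[\Sigma K,W\wedge W]\to[Z,W\wedge W]\xrightarrow{f^*}[Q,W\wedge W].
  \]
  The fiberwise map $(x,y)\mapsto(x,x)$ retracts $Q$ onto $K$, so the first arrow is surjective. Hence $f^*$ has trivial kernel, and $\overline{\Delta}\vert_Z$ is null-homotopic.
\end{proof}

\section{Crude Hopf invariant}\label{Hopf}

For a based space $Y$, the map $\pi_*(Y\vee Y)\to\pi_*(Y\times Y)$ is surjective, so the boundary map
\begin{equation}
  \label{boundary}
  \partial\colon\pi_{p+1}(Y\times Y,Y\vee Y)\to\pi_p(Y\vee Y)
\end{equation}
is injective. Let $\nabla\colon S\to S\vee S$ be the comultiplication, and let $j_1,j_2\colon S\to S\vee S$ be the inclusions. There is then a unique $H(\alpha)\in\pi_{p+1}(S\times S,S\vee S)$ with
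\[
  \partial H(\alpha)=\nabla\circ\alpha-j_1\circ\alpha-j_2\circ\alpha.
\]
The \emph{crude Hopf invariant} $\overline{H}_\nabla(\alpha)\in\pi_{p+1}(S\wedge S)$ is the image of $H(\alpha)$ under the map collapsing $S\vee S$ \cite[Definition 2.11]{BH}. Its relation to the reduced diagonal is classical \cite{BH,BS}, and we prove the form we need.

\begin{lemma}
  \label{diagonal}
  Let $C=S\cup_\alpha e^{p+1}$, and let $g\colon C\to W$ extend $i$. If $\overline{\Delta}\circ g$ is null-homotopic, then $(i\wedge i)_*\overline{H}_\nabla(\alpha)=0$.
\end{lemma}

\begin{proof}
  By the homotopy extension property, the diagonal of $C$ is homotopic to a map $\Delta'\colon(C,S)\to(C\times C,C\vee C)$ which restricts to $\nabla$ on $S$. Let $c\in\pi_{p+1}(C,S)$ be the class of the top cell. Since $\alpha$ is null-homotopic in $C$, both $\Delta'_*c$ and the image of $H(\alpha)$ in $\pi_{p+1}(C\times C,C\vee C)$ have boundary $\nabla\circ\alpha\in\pi_p(C\vee C)$. They are therefore equal, by the injectivity of \eqref{boundary}. Collapsing $C\vee C$ and applying $g\wedge g$, we find that $\overline{\Delta}\circ g$ is the image of $(i\wedge i)_*\overline{H}_\nabla(\alpha)$ in the exact sequence
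  \[
    \pi_{q+1}(W\wedge W)\to\pi_{p+1}(W\wedge W)\to[C,W\wedge W]
  \]
  of the cofibration $C\to S^{p+1}\to\Sigma S$. The first group vanishes because $W\wedge W$ is $(2q-1)$-connected, which proves the lemma.
\end{proof}

\begin{proof}
  [Proof of Theorem \ref{main}]
  Suppose that $\TC[X_k\to S^{m+1}]\le1$ for both $k=1$ and $k=2$. By Lemma \ref{dies}, $i$ extends to a map $g\colon S\cup_\alpha e^{p+1}\to Z$, and $\overline{\Delta}\circ g$ is null-homotopic in $W\wedge W$ by Proposition \ref{gluing}. Lemmas \ref{diagonal} and \ref{injective} give $\overline{H}_\nabla(\alpha)=0$, contrary to the hypothesis. Hence $\TC[X_k\to S^{m+1}]\ge2$ for some $k$, and equality holds by Proposition \ref{upper}. Since $\chi(X_k)=\beta$, we may take $X=X_k$.
\end{proof}

\begin{remark}
  The hypotheses can hold with $m>4n-1$. The element $\nu'\in\pi_6(S^3)$ has James--Hopf invariant $\eta$ \cite[Chapter V]{T}, and $\overline{H}_\nabla$ is the suspension of the James--Hopf invariant up to sign \cite{BS}. So $\alpha=\nu'\circ\eta\in\pi_7(S^3)$ has $\overline{H}_\nabla(\alpha)=\eta^2\ne0$, and Theorem \ref{main} applies with $n=1$, $m=4$ and $\beta=0$.
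\end{remark}

\section{An open problem}\label{problem}

When $\eta\circ\beta$ is stably nontrivial, the proof of Lemma \ref{extension} no longer applies, and our argument leaves the following undecided.

\begin{problem}
  Does Theorem \ref{main} remain true without the hypothesis on $\eta\circ\beta$?
\end{problem}

\end{document}
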